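\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{q}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Random harmonic polynomials]{On the zeros of random harmonic polynomials: mean, variance and limit law in the truncated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerario and Lundberg found the leading term of the expected number of zeros of a random harmonic polynomial $p+\ol{q}$ from the truncated model, when $m=\deg q$ is fixed or is a fixed fraction of $n=\deg p$. We determine the limiting distribution of the number of zeros over the whole range $m\le n$. We give an expansion of the mean that is uniform in $m$ and, whenever $m\to\infty$, an asymptotic for the variance and a central limit theorem. The variance has order $n^2$ when $m=\alpha n$ with $0<\alpha<1$. For $m=n$ it is asymptotic to a positive multiple of $n^2\log n$, which disproves a conjecture of Hauenstein, Lerario, Lundberg and Mehta.
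\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be complex polynomials of degrees $n\ge m$, and consider the harmonic polynomial
$$F(z)=p(z)+\ol{q(z)}.$$
The number $N_F$ of its zeros is not determined by the degrees. For $n>m$ it can be as small as $n$, and Wilmshurst \cite{Wilm} proved that it is at most $n^2$.

\subsection{Wilmshurst's conjecture}

Wilmshurst also proposed the sharper bound $3n-2+m(m-1)$. This is correct for $m=1$ \cite{KS} but false in general \cite{LLL,HLLM}, and Lundberg \cite{Lund} has shown by a probabilistic argument that at least $n\sqrt m$ zeros can occur. The difficulty of the extremal problem is one reason to study typical polynomials.

\subsection{Random harmonic polynomials}

In the \emph{truncated model}, introduced in \cite{HLLM}, one takes
\begin{equation}\label{eq:model}
F(z)=\sum_{k=0}^n \xi_k\sqrt{\tbinom nk}\,z^k+\sum_{k=0}^m\eta_k\sqrt{\tbinom nk}\,\bar z^k ,
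\end{equation}
where the $\xi_k$ and $\eta_k$ are independent standard complex Gaussians. For $m=n$ this is the Kostlan model of Li and Wei \cite{LiWei}, who proved that $\EE N_F\sim\frac\pi4n^{3/2}$. Lerario and Lundberg \cite[Thm.~1]{LL} proved that $\EE N_F\sim n$ for fixed $m$, and that $\EE N_F\sim c_\alpha n^{3/2}$ for $m=\alpha n$ with $0<\alpha<1$ fixed, where
$$c_\alpha=\tfrac12\left(\arcsin\sqrt\alpha-\sqrt{\alpha(1-\alpha)}\right).$$
The mean has since been studied for Weyl coefficients \cite{TT} and for identically distributed coefficients \cite{Thom,LT,LuWang}. All of these results concern the first moment.

\begin{q}\label{q:law}
How is $N_F$ distributed when the degrees are large?
\end{q}

On the basis of experiments with $n\le30$, Hauenstein, Lerario, Lundberg and Mehta \cite{HLLM} conjectured that $\Var N_F$ has order $n^2$ when $m=n$. The order of the variance is raised again as an open question at the end of \cite{LL}. We know of no earlier proof of a variance asymptotic, or of a law of large numbers, in these models.

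\subsection{Asymptotics for the mean, the variance and the law}

We answer Question \ref{q:law} with no restriction on the relative size of the degrees. Put
$$V=n^2\left(\log\frac{n+1}{n+1-m}-\frac m{n+1}\right).$$

\begin{thm}\label{thm:main}
There are absolute constants $\kappa\in\RR$ and $\gamma>0$ with the following properties. Let $F$ be given by \eqref{eq:model} with $1\le m\le n$, and put $\alpha=m/n$.
\begin{enumerate}
\item[(i)] Uniformly in $m$ and $n$,
$$\EE N_F=n+c_\alpha n^{3/2}+O(m).$$
If $m\to\infty$ and $n-m\to\infty$, the error term equals $\kappa m+o(m)$.
\item[(ii)] If $m\to\infty$, then $\Var N_F\sim\gamma V$.
\item[(iii)] If $m\to\infty$, then
$$\frac{N_F-n-c_\alpha n^{3/2}-\kappa m}{\sqrt{\gamma V}}$$
converges in distribution to a standard normal variable.
\item[(iv)] If $m$ is fixed and $n\to\infty$, then $N_F-n$ converges in distribution to twice the number of orientation-reversing zeros of
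$$F_\infty(w)=\sum_{k=0}^\infty\xi_k\frac{w^k}{\sqrt{k!}}+\sum_{k=0}^m\eta_k\frac{\bar w^k}{\sqrt{k!}},$$
and this number is almost surely finite.
\end{enumerate}
\end{thm}

The constants are given by the integrals \eqref{eq:kappa} and \eqref{eq:gamma}. The limit in (iv) is discrete, so the hypothesis $m\to\infty$ in (iii) is necessary. The terms beyond $c_\alpha n^{3/2}$ matter at moderate degrees. For $(n,m)=(30,15)$ the sample mean reported in \cite{HLLM} is $51.46$, while $c_\alpha n^{3/2}\approx23.4$ and $n+c_\alpha n^{3/2}\approx53.4$.

\begin{cor}\label{cor:regimes}
We have $\EE N_F\sim n$ if and only if $m=o(n^{2/3})$. If $m\to\infty$, then $(N_F-n)/(c_\alpha n^{3/2})\to1$ in probability, and
$$\Var N_F\sim\begin{cases}
\frac12\gamma\, m^2,& m=o(n),\\[2pt]
\gamma\left(\log\frac1{1-\alpha_0}-\alpha_0\right)n^2,& m/n\to\alpha_0\in(0,1),\\[2pt]
\gamma\, n^2\log n,& m=n.
\end{cases}$$
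\end{cor}

\begin{proof}
Since $c_\alpha\sim\alpha^{3/2}/3$ as $\alpha\to0$, the term $c_\alpha n^{3/2}$ always has order $m^{3/2}$. This gives the first statement. The second follows from Chebyshev's inequality, because $V=O(m^2\log(m+1))$. The three asymptotics are those of $\gamma V$.
\end{proof}

Thus the conjecture of \cite{HLLM} fails by a logarithmic factor, although quadratic growth is correct when $m$ is a fixed fraction of $n$.

The following picture motivates the proof. The zeros of $F$ are the points of the lemniscate $|p|=|q|$ at which $pq\le0$. Inside the critical circle $|z|^2=\alpha/(1-\alpha)$ found in \cite{LL}, this lemniscate decorrelates at spherical distance $n^{-1/2}$. The argument of $pq$ turns much faster, so a cell of that size contains about $\sqrt n\,|z|$ zeros. If the cells fluctuate independently, the variance should be proportional to
$$n^2\int_{|z|^2<\alpha/(1-\alpha)}\frac{|z|^2\,dA(z)}{\pi(1+|z|^2)^2}=n^2\left(\log\frac1{1-\alpha}-\alpha\right),$$
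where $dA$ is area measure. The integral diverges at $\alpha=1$, and this is the source of the logarithm. A rapidly turning phase is used in a similar way in \cite{LT} to explain the mean in the i.i.d.\ model.

\subsection{Outline}

Section \ref{sec:exact} gives Kac--Rice formulas for the first two moments, extending the approach of \cite{LiWei,LL} to two points. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, using four lemmas whose proofs are in Section \ref{sec:lemmas}. The central limit theorem follows the Wiener chaos method of Kratz and Le\'on \cite{KL}, combined with the fourth moment theorem \cite{NuP}, as was done for real Kostlan polynomials in \cite{Dal,AADL}. The additional difficulties here are the oscillation of the two-point function, the lack of homogeneity, and the truncation.

\section{Exact formulas for the mean and the variance}\label{sec:exact}

We assume $n\ge4$, which loses nothing since $N_F\le n^2$ almost surely. The letter $c$ denotes a positive absolute constant that may change from line to line. The constants implied by $\lesssim$ and $\asymp$ are absolute, unless a subscript says otherwise. We write $\|\cdot\|$ for the $L^2$ norm of a random variable, $t_+=\max(t,0)$ and $J^-=\max(-J,0)$.

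\subsection{Coordinates}

Write $z=\tan(s/\sqrt n)e^{i\theta}$ with $s\in\II=(0,\frac\pi2\sqrt n)$, and put $\zeta=(s,\theta)$, $d\zeta=ds\,d\theta$. A dot denotes $\partial/\partial s$, and a prime marks a quantity evaluated at a second point $\zeta'$. Define
$$x=\sin^2(s/\sqrt n),\qquad\mu=nx,\qquad\sigma=\sqrt{nx(1-x)},\qquad\omega=1+\mu .$$
The critical circle is $s=s_0$, where $\mu(s_0)=m$, so that $s_0\asymp\sqrt m$. Put
$$t=s-s_0,\qquad\sigma_0=\sigma(s_0)=\sqrt{m(n-m)/n}.$$
The functions $\sqrt\mu$, $\sqrt{n-\mu}$ and $\sigma$ are $1$-Lipschitz in $s$. Also $\dot\mu=2\sigma$, $\sigma^2\le\mu$ and $\sigma\ge\frac2\pi\dist(s,\partial\II)$. In particular,
\begin{equation}\label{eq:slow}
\begin{gathered}
\omega'\lesssim\omega(1+|s-s'|)^2,\qquad\omega\lesssim m(1+t_+)^2,\\
1+\sigma\le(1+\sigma')(1+|s-s'|).
\end{gathered}
\end{equation}

Let $B_k=\binom nkx^k(1-x)^{n-k}$ and $y_k=(k-\mu)/\sigma$. Then $G=(1+|z|^2)^{-n/2}F$ is the sum of
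$$P=\sum_{k=0}^n\xi_k\sqrt{B_k}\,e^{ik\theta}\qquad\text{and}\qquad Q=\sum_{k=0}^m\eta_k\sqrt{B_k}\,e^{-ik\theta}.$$
Since $\partial_s\sqrt{B_k}=y_k\sqrt{B_k}$, we have
\begin{equation}\label{eq:dtheta}
\partial_\theta P=i(\mu P+\sigma\dot P),\qquad\partial_\theta Q=-i(\mu Q+\sigma\dot Q).
\end{equation}
The Jacobian determinant of $G$ with respect to $(s,\theta)$ is therefore
$$J=\sigma\big(|\dot P|^2-|\dot Q|^2\big)+\mu L,\qquad L=\Re\big[(P-Q)\ol{(\dot P+\dot Q)}\big].$$
This is a function of $Z(\zeta)=(P,\dot P,Q,\dot Q)$. The variables $P,\dot P$ are independent and standard. The pair $(Q,\dot Q)$ is independent of them, with covariance matrix
$$\begin{pmatrix}\beta_0&\beta_1\\ \beta_1&\beta_2\end{pmatrix},\qquad\beta_j=\sum_{k\le m}y_k^jB_k .$$

The covariance $K=\EE P(\zeta)\ol{P(\zeta')}$ equals $K_1^n$, where
$$K_1=\cos r\cos r'+\sin r\sin r'\,e^{i(\theta-\theta')},\qquad r=s/\sqrt n.$$
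We have $|K_1|^2=1-d^2/n$, where, taking $|\theta-\theta'|\le\pi$,
$$d^2=n\sin^2\frac{s-s'}{\sqrt n}+4\sigma\sigma'\sin^2\frac{\theta-\theta'}2\asymp(s-s')^2+\sigma\sigma'(\theta-\theta')^2 .$$
Moreover $|\partial_rK_1|=|\partial_{r'}K_1|=d/\sqrt n$ and $|\partial_r\partial_{r'}K_1|\le1$. Hence
\begin{equation}\label{eq:Kdecay}
|K|+|\partial_sK|+|\partial_{s'}K|+|\partial_s\partial_{s'}K|\lesssim(1+d^2)e^{-d^2/4}\lesssim e^{-d}.
\end{equation}
For $a>0$, integrating first in $\theta'$ and using \eqref{eq:slow} gives
\begin{equation}\label{eq:localint}
\int\omega'e^{-ad}\,d\zeta'\lesssim_a\frac{\omega}{1+\sigma}.
\end{equation}

\subsection{The Kac--Rice formulas}

Let $N_-$ be the number of orientation-reversing zeros, that is, zeros with $J<0$. Let $N_-(S)$ count those with $s\in S$. Almost surely all zeros are nondegenerate, and the argument principle for harmonic functions \cite{DHL} gives
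\begin{equation}\label{eq:degree}
N_F=2N_-+n\quad(m<n),\qquad N_F=2N_-\pm n\quad(m=n).
\end{equation}

For $0\le\lambda\le1$, a superscript $\lambda$ means that the coefficient vector $(\xi,\eta)$ is replaced by $\lambda(\xi,\eta)+\sqrt{1-\lambda^2}\,(\xi^*,\eta^*)$, where $(\xi^*,\eta^*)$ is an independent copy. Let $\Delta_\lambda$ be the determinant of the complex covariance matrix of $(G(\zeta),G^\lambda(\zeta'))$. Then
\begin{equation}\label{eq:det}
\Delta_\lambda\ge\Delta_1\ge1-|K|^2\gtrsim\min(1,d^2).
\end{equation}
Define
\begin{align*}
\rho(s)&=\frac{\EE[J^-\mid G(\zeta)=0]}{\pi(1+\beta_0)},\\
\rho_\lambda(\zeta,\zeta')&=\frac{\EE[J(\zeta)^-J^\lambda(\zeta')^-\mid G(\zeta)=G^\lambda(\zeta')=0]}{\pi^2\Delta_\lambda}.
\end{align*}

\begin{thm}\label{thm:exact}
Let $S\subset\II$ be a finite union of intervals, and let $Y$ be a polynomial in the real and imaginary parts of the coefficients. Then $\EE N_-(S)=2\pi\int_S\rho\,ds$, and
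\begin{align}
\EE[N_-(S)Y]&=\int_{s\in S}\frac{\EE[J^-Y\mid G(\zeta)=0]}{\pi(1+\beta_0)}\,d\zeta,\label{eq:KRw}\\
\Cov(N_-(S),N_-^\lambda(S))&=\one_{\lambda=1}\EE N_-(S)+\iint_{s,s'\in S}(\rho_\lambda-\rho\rho')\,d\zeta\,d\zeta'.\label{eq:KR2}
\end{align}
\end{thm}

\begin{proof}
Let $H$ be a smooth Gaussian field from an open subset of $\RR^k$ to $\RR^k$, with a nondegenerate value at each point. Its zeros are almost surely nondegenerate. The expected sum of a weight $W$ over the zeros is the integral of $\EE[W|\det DH|\mid H=0]$ against the density of $H$ at $0$. This is \cite[Thms.~6.2 and 6.4, Prop.~6.5]{AW}, extended from bounded continuous weights by monotone convergence. Apply it to $G$, and to $(\zeta,\zeta')\mapsto(G(\zeta),G^\lambda(\zeta'))$ off the diagonal, where \eqref{eq:det} gives nondegeneracy. The diagonal contributes only when $\lambda=1$.
\end{proof}

We will use two properties of these densities repeatedly.

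\smallskip
\noindent{\bf Size.} If $G(\zeta)=0$, then $J^-\le\sigma|\dot Q|^2+2\mu|Q||\dot P+\dot Q|$. Since $\sum y_k^4B_k\le3+\sigma^{-2}$, the Cauchy--Schwarz inequality gives $\sigma\beta_2\lesssim\omega\sqrt{\beta_0}$. Conditioning centered Gaussians to vanish does not increase any variance. So, under any such conditioning that includes $G(\zeta)=0$,
\begin{equation}\label{eq:size}
\|J(\zeta)^-\|\lesssim\omega\sqrt{\beta_0}.
\end{equation}

\noindent{\bf Continuity.} The quotient $\rho_\lambda/(\omega\omega')$ is a fixed function of the covariance matrix of $(Z(\zeta),Z^\lambda(\zeta'))$ and of the numbers $\mu/\omega$, $\sigma/\omega$, $\mu'/\omega'$, $\sigma'/\omega'$ in $[0,1]$. This function is H\"older continuous with exponent $\frac12$ on every set where the covariance is bounded and $\Delta_\lambda$ is bounded below. Indeed, on such a set the conditional covariance is a Lipschitz function of the covariance, the matrix square root is $\frac12$-H\"older, and $J^-/\omega$ is the negative part of a quadratic form with bounded coefficients. The same holds for $\rho/\omega$.

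\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Four estimates}

The lemmas in this subsection are proved in Section \ref{sec:lemmas}. The first one says that the truncation acts within a bounded distance of $s_0$.

\begin{lemma}\label{lem:tails}
For $t\ge0$ we have $\beta_0+\beta_2\lesssim e^{-ct}$. For $t\le0$ we have $(1-\beta_0)+(1-\beta_2)\lesssim e^{-c|t|}$. In both cases $|\beta_1|\lesssim e^{-c|t|}$.
\end{lemma}

Together with \eqref{eq:size} and \eqref{eq:slow}, this gives
\begin{equation}\label{eq:rho}
\rho\lesssim\omega e^{-ct_+},\qquad\EE N_-\lesssim m^{3/2}.
\end{equation}
For $M\ge1$ and $a>0$, put
$$S_M=[M,s_0-M],\qquad d\nu_a=\frac{\omega^2e^{-at_+}}{\sqrt{\sigma(1+\sigma)}}\,ds .$$

\begin{lemma}\label{lem:scale}
We have $m^2\lesssim V$. For fixed $a$ and $M$, as $m\to\infty$,
$$\frac{m^2}{(1+\sigma_0)^a}=o(V),\qquad\int_{S_M}\frac{\mu^2}\sigma\,ds\sim\frac V2,\qquad\nu_a(\II\setminus S_M)=o(V).$$
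In particular $\nu_a(\II)\lesssim_aV$ for large $m$.
\end{lemma}

\begin{lemma}\label{lem:near}
For all sufficiently small $\delta>0$ and large $m$,
$$\iint_{d\le\delta}(\rho_1+\rho\rho')\,d\zeta\,d\zeta'\lesssim\delta^{1/4}V.$$
\end{lemma}

\begin{lemma}\label{lem:far}
For $d\ge\delta>0$ and $0\le\lambda\le1$, we have $\rho_\lambda\lesssim_\delta\omega\omega'e^{-ct_+}$ and
$$|\rho_\lambda-\rho\rho'|\lesssim_\delta\omega\omega'e^{-ct_+}e^{-cd}+\mathcal E(\zeta,\zeta'),$$
where $\mathcal E\ge0$ and $\iint\mathcal E\,d\zeta\,d\zeta'=o(V)$ as $m\to\infty$.
\end{lemma}

\subsection{The mean}

Let $X_1,X_2$ be jointly circular complex Gaussians with variances $v_1,v_2$ and real covariance $v_{12}$. By polarization, $\Re(X_1\ol{X_2})$ is the difference of two independent exponential variables with means $(\sqrt{v_1v_2}\pm v_{12})/2$ (compare \cite{LiWei,LT}). Thus
\begin{equation}\label{eq:product}
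\EE\big(\Re(X_1\ol{X_2})\big)^-=\frac{(\sqrt{v_1v_2}-v_{12})^2}{4\sqrt{v_1v_2}}.
\end{equation}

Suppose first that $(\beta_0,\beta_1,\beta_2)=(1,0,1)$. Then the four variables $P\pm Q$, $\dot P\pm\dot Q$ are independent with variance $2$. Taking $X_1=\mu(P-Q)+\sigma(\dot P-\dot Q)$ and $X_2=\dot P+\dot Q$ gives $4\pi\rho=\sqrt{\mu^2+\sigma^2}$. In general, continuity, Lemma \ref{lem:tails} and \eqref{eq:rho} yield
\begin{equation}\label{eq:meanerr}
\left|4\pi\rho-\sqrt{\mu^2+\sigma^2}\,\one_{t<0}\right|\lesssim\omega e^{-c|t|}\lesssim me^{-c|t|}.
\end{equation}
Since $0\le\sqrt{\mu^2+\sigma^2}-\mu\le\frac12$ and $\int_0^{s_0}\mu\,ds=c_\alpha n^{3/2}$, we get
$$2\EE N_-=c_\alpha n^{3/2}+O(\sqrt m)+\int_\II\left(4\pi\rho-\sqrt{\mu^2+\sigma^2}\,\one_{t<0}\right)ds .$$
The last integral is $O(m)$. By \eqref{eq:degree}, this proves the first statement of (i).

Now let $m\to\infty$ and $n-m\to\infty$, which means that $\sigma_0\to\infty$. Fix $t$ and put $\tau=-2t$. Then $\mu\sim m$, $\sigma/\mu\to0$ and $(m-\mu)/\sigma\to\tau$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, evaluated at $\tau$. The de Moivre--Laplace theorem and the bound on $\sum y_k^4B_k$ give
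$$(\beta_0,\beta_1,\beta_2)\to(\Phi,-\varphi,\Phi-\tau\varphi).$$
Given $P+Q=0$, the variables $X_1=P-Q$ and $X_2=\dot P+\dot Q$ have
$$v_1=\frac{4\beta_0}{1+\beta_0},\qquad v_2=1+\beta_2-\frac{\beta_1^2}{1+\beta_0},\qquad v_{12}=-\frac{2\beta_1}{1+\beta_0}.$$
By \eqref{eq:product} and continuity, $4\pi\rho/m$ tends to
$$h(\tau)=\frac{2(\sqrt D-\varphi)^2}{(1+\Phi)^2\sqrt D},\qquad D=\Phi\big[(1+\Phi)(1+\Phi-\tau\varphi)-\varphi^2\big].$$
Dominated convergence, justified by \eqref{eq:meanerr}, completes the proof of (i) with
\begin{equation}\label{eq:kappa}
\kappa=\frac12\int_\RR\big(h(\tau)-\one_{\tau>0}\big)\,d\tau .
\end{equation}

\subsection{The local limit}

Call a sequence of triples $(n,m,s)$ a \emph{bulk sequence} if $\min(s,s_0-s)\to\infty$. Along such a sequence $t\to-\infty$, $\mu/\sigma\ge\sigma\to\infty$ and $\rho/\mu\to1/(4\pi)$. We use the local coordinate $w=u+iv$ defined by
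$$\zeta'=(s+u,\ \theta+v/\sigma).$$
Then $d\zeta'=dA(w)/\sigma$, and $d\to|w|$ uniformly when either quantity is bounded.

The limiting object is the Gaussian entire function (see \cite{ST}), normalized as
\begin{equation}\label{eq:f}
f(w)=e^{iuv-|w|^2/2}\sum_{k\ge0}\xi_k\frac{w^k}{\sqrt{k!}}.
\end{equation}
Let $g$ be an independent copy of $\bar f$, let a dot on $f$ or $g$ denote $\partial_u$, and put
$$Z_\infty(w,\chi)=\big(e^{i\chi}f,\ e^{i\chi}\dot f,\ e^{-i\chi}g,\ e^{-i\chi}\dot g\big)(w).$$

\smallskip
\noindent{\bf Claim.} Along a bulk sequence, the covariance matrices of
$$(Z(\zeta),Z^\lambda(\zeta'))\qquad\text{and}\qquad(Z_\infty(0,0),Z^\lambda_\infty(w,\mu v/\sigma))$$
differ by $o(1)$, uniformly for bounded $w$.

\begin{proof}[Proof of Claim]
By Lemma \ref{lem:tails} we may ignore the truncation. Then $Q$ is a copy of $\bar P$, so it suffices to treat $P$. By rotation take $\theta=0$. Since $k=\mu+\sigma y_k$,
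$$P(\zeta')=e^{i\mu v/\sigma}\sum_k\xi_k\sqrt{B_k'}\,e^{iy_kv},$$
and $\dot P(\zeta')$ has an additional factor $y_k'$ in the sum. For $j=0,1$, consider the step function equal to $(y_k')^j\sqrt{\sigma B_k'}$ on $[y_k,y_k+1/\sigma)$. We have $\mu'=\mu+2\sigma u+O(1)$ and $\sigma'\sim\sigma$. By the local limit theorem, along any sequence on which $u$ converges, this function converges pointwise to
$$(y-2u)^j\sqrt{\varphi(y-2u)}=\partial_u^j\sqrt{\varphi(y-2u)}.$$
All these functions have norm $1$ in $L^2(\RR)$, so the convergence holds in $L^2(\RR)$. Finally, the integral
$$\int\sqrt{\varphi(y-2u_1)\varphi(y-2u_2)}\,e^{iy(v_1-v_2)}\,dy=e^{-|w_1-w_2|^2/2+i(u_1+u_2)(v_1-v_2)}$$
equals $\EE f(w_1)\ol{f(w_2)}$.
\end{proof}

For $w\ne0$, define $R_\lambda(w,\chi)$ by the formula for $\rho_\lambda$, with $J$ replaced by $L$ and with $(Z(\zeta),Z^\lambda(\zeta'))$ replaced by $(Z_\infty(0,0),Z_\infty^\lambda(w,\chi))$. The determinant in this formula is $4-4\lambda^2e^{-|w|^2}\cos^2(\chi+uv)>0$. Hence $R_\lambda(w,\chi)$ is continuous in $(\lambda,w,\chi)$, and
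\begin{equation}\label{eq:Rdecay}
|R_\lambda(w,\chi)-(4\pi)^{-2}|\lesssim_\delta e^{-c|w|}\qquad(|w|\ge\delta).
\end{equation}
It is $2\pi$-periodic in $\chi$, and we write $\ol R_\lambda(w)$ for its mean over $\chi$.

The next lemma turns local limits into global asymptotics.

\begin{lemma}\label{lem:average}
Suppose that $\Theta(\zeta,\zeta')$ depends only on $n,m,s,s',\theta'-\theta$, and that $\Theta=O(\omega\omega'e^{-ct_+}e^{-cd})$. If $\sigma\mu^{-2}\int\Theta\,d\zeta'\to\ell$ along every bulk sequence, then
$$\iint\Theta\,d\zeta\,d\zeta'=(\pi\ell+o(1))V\qquad(m\to\infty).$$
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, there is $M$ such that $|\sigma\mu^{-2}\int\Theta\,d\zeta'-\ell|\le\varepsilon$ whenever $s\in S_M$. By Lemma \ref{lem:scale}, the region $s\in S_M$ contributes $(\pi\ell+O(\varepsilon)+o(1))V$. By \eqref{eq:localint}, the rest contributes $O(\nu_c(\II\setminus S_M))=o(V)$.
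\end{proof}

By \eqref{eq:localint}, the region $d>T$ contributes only $O(e^{-cT})$ to $\sigma\mu^{-2}\int\Theta\,d\zeta'$. So $\ell$ can be computed from the limit on bounded sets of $w$.

\subsection{The variance}

From now until Section \ref{sec:fixed}, we let $m\to\infty$. Fix $0<\delta<T$. By Lemma \ref{lem:far} and \eqref{eq:rho}, the function $\Theta=(\rho_\lambda-\rho\rho')\one_{\delta<d\le T}$ satisfies the bound in Lemma \ref{lem:average}. Along a bulk sequence, the Claim and continuity give
$$\mu^{-2}(\rho_\lambda-\rho\rho')=R_\lambda(w,\mu v/\sigma)-(4\pi)^{-2}+o(1),$$
uniformly on compact subsets of $\CC\setminus\{0\}$. Since $\mu/\sigma\to\infty$, we may replace $R_\lambda$ by $\ol R_\lambda$ when integrating over $w$. To see this, approximate $R_\lambda$ uniformly by trigonometric polynomials in $\chi$ and apply the Riemann--Lebesgue lemma.

The region $d>T$ contributes $O_\delta(e^{-cT}V)+o(V)$ to $\iint(\rho_\lambda-\rho\rho')$, by Lemma \ref{lem:far}, \eqref{eq:localint} and Lemma \ref{lem:scale}. Applying Lemma \ref{lem:average} and letting $T\to\infty$, we obtain
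\begin{equation}\label{eq:Gamma}
\frac1V\iint_{d>\delta}(\rho_\lambda-\rho\rho')\to\Gamma_\delta(\lambda):=\pi\int_{|w|>\delta}\big(\ol R_\lambda(w)-(4\pi)^{-2}\big)\,dA(w).
\end{equation}
By \eqref{eq:Rdecay}, $\Gamma_\delta$ is continuous on $[0,1]$.

Now $\EE N_-=o(V)$ by \eqref{eq:rho}. So \eqref{eq:KR2} and Lemma \ref{lem:near} give
$$\limsup\left|V^{-1}\Var N_--\Gamma_\delta(1)\right|\lesssim\delta^{1/4}.$$
Letting $\delta\to0$, we see that $V^{-1}\Var N_-$ and $\Gamma_\delta(1)$ converge to the same finite limit. We call this limit $\gamma/4$, so that
\begin{equation}\label{eq:gamma}
\gamma=4\pi\int_\CC\big(\ol R_1(w)-(4\pi)^{-2}\big)\,dA(w).
\end{equation}
The integral converges absolutely because $\ol R_1\ge0$. By \eqref{eq:degree}, and since $n^2=o(V)$ when $m=n$, we conclude that $V^{-1}\Var N_F\to\gamma$.

The same estimates have two consequences that we need later. First, for fixed $M$,
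\begin{equation}\label{eq:outside}
\Var N_-(\II\setminus S_M)=o(V).
\end{equation}
Indeed, this variance is $O(\delta^{1/4}V)+O_\delta(\nu_c(\II\setminus S_M))+o(V)$ for every small $\delta$. Second, since $\rho_\lambda\ge0$,
\begin{equation}\label{eq:noise}
\limsup\frac{\Var N_--\Cov(N_-,N_-^\lambda)}V\le O(\delta^{1/4})+\Gamma_\delta(1)-\Gamma_\delta(\lambda).
\end{equation}

\subsection{Positivity of $\gamma$}

For a circular complex Gaussian $X$ of variance $b$, write $\wick{|X|^4}=|X|^4-4b|X|^2+2b^2$. We test $N_-$ against the centered variable
$$Y=\int_{s<s_0}\mu\,\wick{|P(\zeta)|^4}\,d\zeta .$$
The covariance of $\wick{|P(\zeta)|^4}$ and $\wick{|P(\zeta')|^4}$ is $4|K|^4$. Lemma \ref{lem:average}, with $\ell=4\int e^{-2|w|^2}dA=2\pi$, gives $\Var Y\sim2\pi^2V$.

Write $P(\zeta')=A_0P(\zeta)+A_1\dot P(\zeta)+X$ with $X$ independent of $Z(\zeta)$. The conditional expectation of $\wick{|P(\zeta')|^4}$ given $Z(\zeta)$ is $\wick{|A_0P+A_1\dot P|^4}$. By \eqref{eq:KRw}, $\Cov(N_-,Y)=\iint\Theta$ with
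$$\Theta=\mu'\one_{s'<s_0}\frac{\EE\big[J^-\,\wick{|A_0P+A_1\dot P|^4}\ \big|\ G(\zeta)=0\big]}{\pi(1+\beta_0)} .$$
By \eqref{eq:Kdecay}, \eqref{eq:size} and Lemma \ref{lem:tails}, $\Theta$ satisfies the bound in Lemma \ref{lem:average}. Along a bulk sequence, the Claim and \eqref{eq:f} show that $(A_0,A_1)$ equals $e^{-|w|^2/2}(1,w)+o(1)$ up to a common unimodular factor. Thus
$$\ell=\frac1{4\pi}\int_\CC e^{-2|w|^2}\,\EE_*\wick{|P+w\dot P|^4}\,dA(w).$$
Here $\EE_*$ refers to the law of a standard vector $(P,\dot P,Q,\dot Q)$, conditioned on $P+Q=0$ and then biased by the weight $L^-$. Integrating over $w$ gives
$$\ell=\tfrac18\,\EE_*\Big[\wick{|P|^4}+2(|P|^2-1)(|\dot P|^2-1)+\tfrac12\wick{|\dot P|^4}\Big].$$

When $P+Q=0$ we have $L=2|P|U$, where $U=\Re\big[e^{-i\arg P}(\dot P+\dot Q)\big]$ is standard normal and independent of $P$. So $|P|$ and $|\dot P|$ remain independent under $\EE_*$. The variable $|P|^2$ acquires a density proportional to $y^{1/2}e^{-2y}$, whence
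$$\EE_*|P|^2=\tfrac34,\qquad\EE_*|P|^4=\tfrac{15}{16}.$$
Also $e^{-i\arg P}\dot P=U/2+U_1+iU_2$, where $U_1,U_2$ are centered normals of variances $\frac14,\frac12$, independent of each other and of $(U,P)$. Since $\EE_*U^2=2$ and $\EE_*U^4=8$, we find
$$\EE_*|\dot P|^2=\tfrac54,\qquad\EE_*|\dot P|^4=\tfrac{47}{16}.$$
Therefore $\ell=\frac18\left(-\frac1{16}-\frac18-\frac1{32}\right)=-\frac7{256}$. By the Cauchy--Schwarz inequality,
$$\frac\gamma4\ge\lim\frac{\Cov(N_-,Y)^2}{V\Var Y}=\frac{(7\pi/256)^2}{2\pi^2}>0 .$$
This completes the proof of (ii).

The same computation with $|P|^2-1$ in place of $\wick{|P|^4}$ gives zero, which is why a quartic test variable is used. A similar cancellation is known for nodal lengths \cite{MPRW}.

\subsection{Asymptotic normality}

View the coefficient space $\mathcal H=\CC^{n+1}\times\CC^{m+1}$ as a real Hilbert space, with standard Gaussian vector $\sqrt2(\xi,\eta)$. Every centered square integrable function of the coefficients has a Wiener chaos expansion $\sum_{k\ge1}I_k(\Psi_k)$, with symmetric tensors $\Psi_k\in\mathcal H^{\otimes k}$ and $\|I_k(\Psi_k)\|^2=k!\|\Psi_k\|^2$. We use the following criterion \cite[Thm.~6.3.1]{NP}. A sequence of such functions is asymptotically normal, with the limiting variance, provided that
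\begin{enumerate}
\item[(a)] $k!\|\Psi_k\|^2$ converges for each $k$;
\item[(b)] $\lim_{k_0\to\infty}\limsup\sum_{k>k_0}k!\|\Psi_k\|^2=0$;
\item[(c)] the contractions $\Psi_k\otimes_j\Psi_k$ tend to $0$ in norm, for $1\le j<k$.
\end{enumerate}

By Lemma \ref{lem:tails}, we can fix an absolute constant $M$ such that the covariance matrix of $Z(\zeta)$ is at least $\frac12\mathrm{Id}$ for $s\in S_M$. We apply the criterion to $(N_-(S_M)-\EE N_-(S_M))/\sqrt V$. By \eqref{eq:outside}, this variable differs from $(N_--\EE N_-)/\sqrt V$ by $o(1)$ in $L^2$, and its variance tends to $\gamma/4$. It is enough to find a subsequence with the desired limit inside every subsequence, so we may assume (a).

It suffices to check (b) for $N_-$. Let $N^{(k)}$ be the component of $N_-$ in the $k$th chaos. Mehler's formula says that $\Cov(N_-,N_-^\lambda)=\sum_{k\ge1}\lambda^k\Var N^{(k)}$. Hence
$$(1-\lambda^{k_0})\sum_{k>k_0}\Var N^{(k)}\le\Var N_--\Cov(N_-,N_-^\lambda).$$
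Now (b) follows from \eqref{eq:noise} on letting $k_0\to\infty$, then $\lambda\to1$, then $\delta\to0$.

For (c), regard $Z(\zeta)$ as a linear map $\mathcal H\to\CC^4$. Let $\Pi_\zeta$ be the orthogonal projection onto the orthogonal complement of its kernel, and put
$$\mathcal T=\int_{s\in S_M}\omega\,\Pi_\zeta\,d\zeta .$$
We first bound $\mathcal T$. For $e=((e_k),(\tilde e_k))\in\mathcal H$, the choice of $M$ gives $\|\Pi_\zeta e\|^2\lesssim|Z(\zeta)e|^2$. By Parseval's identity,
$$\int_0^{2\pi}\|\Pi_\zeta e\|^2\,d\theta\lesssim\sum_k(1+y_k^2)B_k\big(|e_k|^2+|\tilde e_k|^2\big).$$
We have $\sigma\,ds=\frac n2\,dx$ and $y_k^2B_k=\frac1n(k-nx)\partial_xB_k$, so an integration by parts gives
$$\int_\II\sigma(1+y_k^2)B_k\,ds=n\int_0^1B_k\,dx<1 .$$
On $S_M$ we have $\omega/\sigma\asymp\mu/\sigma=\sqrt n\tan(s/\sqrt n)$, which is increasing, and $\sigma(s_0-M)\gtrsim1+\sigma_0$. By Lemma \ref{lem:scale},
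\begin{equation}\label{eq:T}
\|\mathcal T\|_{\rm op}\lesssim\sup_{S_M}\frac\omega\sigma\lesssim\frac m{1+\sigma_0}=o(\sqrt V).
\end{equation}

Next let $\Xi\in\mathcal H^{\otimes k}$. The conditional expectation of $I_k(\Xi)$ given $Z(\zeta)$ is $I_k(\Pi_\zeta^{\otimes k}\Xi)$. This is a polynomial of degree at most $k$ in eight independent standard normal variables, which can be chosen so that $G(\zeta)=0$ means that two of them vanish. On this finite-dimensional space of polynomials, setting two variables to zero increases the $L^2$ norm by a factor depending only on $k$. So \eqref{eq:KRw} and \eqref{eq:size} give
$$\sqrt V\,|\langle\Psi_k,\Xi\rangle|=\frac1{k!}\big|\EE[N_-(S_M)I_k(\Xi)]\big|\lesssim_k\int_{s\in S_M}\omega\,\|\Pi_\zeta^{\otimes k}\Xi\|\,d\zeta .$$
Take $\Xi=\Xi_1\otimes\Xi_2$ with $\Xi_1\in\mathcal H^{\otimes j}$ and $\Xi_2\in\mathcal H^{\otimes(k-j)}$. Keeping the projection only on the first factor of each of $\Xi_1,\Xi_2$, and using the Cauchy--Schwarz inequality, we bound the last integral by $\|\mathcal T\|_{\rm op}\|\Xi_1\|\|\Xi_2\|$. By \eqref{eq:T}, the tensor $\Psi_k$ has norm $o(1)$ as an operator $\mathcal H^{\otimes j}\to\mathcal H^{\otimes(k-j)}$. Its Hilbert--Schmidt norm is bounded. The contraction $\Psi_k\otimes_j\Psi_k$ is the product of this operator with its transpose, so (c) follows.

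With \eqref{eq:degree}, this shows that $(N_F-\EE N_F)/\sqrt{\gamma V}$ is asymptotically standard normal. It remains to check that
$$\EE N_F=n+c_\alpha n^{3/2}+\kappa m+o(\sqrt V).$$
Along a subsequence, either $n-m\to\infty$ or $n-m$ is bounded. By (i), the error is $o(m)$ in the first case. It is $O(m)$ in the second case, where $V/m^2\to\infty$. This proves (iii).

\subsection{The case of fixed $m$}\label{sec:fixed}

Use the same variables $\xi_k,\eta_k$ for all $n$. Since $\binom nkn^{-k}$ increases to $1/k!$, almost surely $F(w/\sqrt n)\to F_\infty(w)$ locally uniformly, together with its derivatives. Fix $T>0$. The zeros of $F_\infty$ are almost surely nondegenerate and avoid the circle $|w|=T$. So the number of orientation-reversing zeros in $|w|<T$ converges almost surely. By \eqref{eq:rho}, the expected number of such zeros of $F(w/\sqrt n)$ in $|w|\ge T$ is $O_m(e^{-cT})$ for large $n$. By Fatou's lemma the same bound holds for $F_\infty$. Thus $N_-$ converges in probability to the corresponding count for $F_\infty$, which is finite. Now (iv) follows from \eqref{eq:degree}. \qed

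\section{Proofs of Lemmas \ref{lem:tails}--\ref{lem:far}}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:tails}}

The relative entropy of Bernoulli laws satisfies, by Jensen's inequality,
\begin{align*}
\alpha\log\frac\alpha x+(1-\alpha)\log\frac{1-\alpha}{1-x}&\ge-2\log\left(\sqrt{\alpha x}+\sqrt{(1-\alpha)(1-x)}\right)\\
&=-2\log\cos\frac t{\sqrt n}\ge\frac{t^2}n .
\end{align*}
Chernoff's bound therefore gives $\beta_0\le e^{-t^2}$ for $t\ge0$, and $1-\beta_0\le e^{-t^2}$ for $t\le0$.

For $\beta_2$ we may assume $|t|\ge2$. Let $W$ be the part of the sum defining $P$ with $k\le m$ if $t>0$, and with $k>m$ if $t<0$. Then $\|W\|\le e^{-t^2/8}$ on the unit interval that starts at $s$ and points towards $s_0$. Along a ray the covariance of $P$ is $\cos^n((s-s')/\sqrt n)$, so
\begin{equation}\label{eq:second}
\|\ddot W\|^2\le\|\ddot P\|^2=3-2/n .
\end{equation}
Taylor's formula with step $b=e^{-t^2/16}$ gives $\|\dot W(s)\|\le2e^{-t^2/8}/b+b\le3e^{-t^2/16}$. This is the required bound, since $\|\dot W\|^2$ is $\beta_2$ or $1-\beta_2$. Finally $|\beta_1|\le\|W\|\|\dot W\|$, for all $t$. \qed

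\subsection{Proof of Lemma \ref{lem:scale}}

Put $\Lambda(x)=-\log(1-x)-x$ and $x_0=m/(n+1)$. Then $V=n^2\Lambda(x_0)\ge n^2x_0^2/2\ge m^2/8$. If $\sigma_0$ stays bounded as $m\to\infty$, then $n-m$ stays bounded and $V/m^2\to\infty$. Arguing along subsequences, we get $m^2(1+\sigma_0)^{-a}=o(V)$.

Let $x_1=x(s_0-M)$. Since $\sigma\,ds=\frac n2\,dx$,
$$\int_{S_M}\frac{\mu^2}\sigma\,ds=\frac{n^2}2\big(\Lambda(x_1)-\Lambda(x(M))\big),$$
and $n^2\Lambda(x(M))=O_M(1)$. The Lipschitz bounds for $\sqrt\mu$ and $\sqrt{n-\mu}$, together with $\sigma(s_0-M)\ge2/\pi$, give $x_1\sim x_0$ and $1-x_1\asymp_M1-x_0$. Hence $\Lambda(x_1)\sim\Lambda(x_0)$. Here the first relation suffices when $x_0$ stays away from $1$, and the second when $x_0\to1$.

Finally, $\nu_a((0,M))=O_M(1)$. The integral of $\sigma^{-1/2}$ over any unit interval is bounded, so \eqref{eq:slow} gives
$$\nu_a(\{s>s_0-M\})\lesssim_{a,M}m^2(1+\sigma_0)^{-1/2}=o(V).$$
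The last assertion of the lemma follows because $\omega\asymp\mu$ on $S_1$. \qed

\subsection{Proof of Lemma \ref{lem:near}}

By symmetry assume $s\le s'$. Put $u=s'-s$, $\vartheta=\theta'-\theta\in[-\pi,\pi]$, $\bar\sigma=\sqrt{\sigma\sigma'}$ and $\beta=\beta_0(s)$. Since $\beta_0$ is nonincreasing, $\beta_0(s')\le\beta$. In the region $d\le\delta$ we have
$$u\lesssim\delta,\qquad\omega'\asymp\omega,\qquad|\vartheta|\lesssim\frac1{1+\bar\sigma}\asymp\frac1{1+\sigma}.$$
By \eqref{eq:rho}, the term $\rho\rho'$ contributes $O(\delta\nu_c(\II))=O(\delta V)$.

For $\rho_1$ we use a standard observation. Let $H$ be a smooth centered complex-valued Gaussian field in the plane, whose first and second derivatives are bounded in $L^2$ along the segment from $y$ to $y'$. By Taylor's formula, the derivative of $H$ along the segment, at either end, differs from the difference quotient by $O(|y-y'|)$ in $L^2$. Therefore
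\begin{equation}\label{eq:taylor}
\EE\big[|\det DH(y)\det DH(y')|\ \big|\ H(y)=H(y')=0\big]\lesssim|y-y'|^2 .
\end{equation}

\smallskip
\noindent{\bf Case 1: $s\le1$.} Use the coordinate $y=\sqrt n\,z$, which is bounded here, and the field $H(y)=F(y/\sqrt n)$. We have $d\asymp|y-y'|$ and $(1+|z|^2)^n\asymp1$. By \eqref{eq:det} and \eqref{eq:taylor}, the two-point density with respect to $dA(y)\,dA(y')$ is bounded. This case contributes $O(\delta^2)$.

\smallskip
\noindent{\bf Case 2: $s>1$.} Now $\omega\asymp\mu$. Write $K=|K|e^{-i\psi}$ with $\psi=n\arg(1+\varrho e^{i\vartheta})$ and $\varrho=|zz'|$. We claim that
\begin{equation}\label{eq:psi}
\frac{\partial\psi}{\partial\vartheta}=\frac{n\varrho(\varrho+\cos\vartheta)}{|1+\varrho e^{i\vartheta}|^2}\asymp\omega .
\end{equation}
If $\varrho\ge2$, both sides have order $n$. If $\varrho<2$ and $\delta$ is small, then $x,x'\le\frac34$. So $\bar\sigma\gtrsim1$ and $|\vartheta|\le1$, and the derivative has order $n\varrho\asymp\mu$. This proves \eqref{eq:psi}, and in particular $|\psi|\asymp\omega|\vartheta|$.

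We need to improve \eqref{eq:det}. For $b\in\CC$,
$$\|P(\zeta')-bP(\zeta)\|^2=1-|K|^2+|b-\bar K|^2 .$$
Since $Q$ is a partial sum of a copy of $\bar P$, we have $\|Q(\zeta')-KQ(\zeta)\|^2\le1-|K|^2$. Hence
$$\|Q(\zeta')-bQ(\zeta)\|\ge\sqrt\beta\,|b-K|-\sqrt{1-|K|^2}.$$
It follows that $\|G(\zeta')-bG(\zeta)\|^2\gtrsim1-|K|^2+\beta(\Im K)^2$ for every $b$. As $|K|\gtrsim1$, we obtain
\begin{equation}\label{eq:det2}
\Delta_1\gtrsim d^2+\beta\sin^2\psi\ge\beta^{5/8}(d^2+\sin^2\psi)^{5/8}d^{3/4}.
\end{equation}

By \eqref{eq:size}, the numerator of $\rho_1$ is $O(\omega^2\beta)$. Now freeze $\omega=\omega(s)$ and use the coordinates $(s,\omega\theta)$. In these coordinates the first and second derivatives of $G$ are bounded in $L^2$ between $\zeta$ and $\zeta'$, by \eqref{eq:dtheta}, \eqref{eq:second} and $\sum k^4B_k\lesssim\omega^4$. By \eqref{eq:taylor}, the numerator is also $O(\omega^2(u^2+\psi^2))$. Interpolating between these bounds and using \eqref{eq:det2}, we get
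$$\rho_1\lesssim\omega^2\beta^{1/8}u^{-3/4}\,\frac{\min(1,u^2+\psi^2)^{1/4}}{(d^2+\sin^2\psi)^{5/8}} .$$
If $|\psi|\le1$, the fraction is $O(|\psi|^{-3/4})$. If $|\psi|>1$, it is at most $d^{-1/2}|\sin\psi|^{-3/4}$, and $d\gtrsim\bar\sigma|\psi|/\omega$. Since $\bar\sigma\lesssim\omega$, in both cases
$$\rho_1\lesssim\omega^2\beta^{1/8}u^{-3/4}\left(\frac\omega{\bar\sigma}\right)^{1/2}\frac{|\sin\psi|^{-3/4}}{(1+|\psi|)^{1/2}} .$$

We integrate in $\vartheta$ by changing variables to $\psi$. Its range is $|\psi|\lesssim\omega/(1+\sigma)$, and $\omega/(1+\sigma)\gtrsim1$. The last fraction has integral $O\big(\sqrt{\omega/(1+\sigma)}\big)$ over this range. By \eqref{eq:psi} and Lemma \ref{lem:tails},
$$\int\rho_1\one_{d\le\delta}\,d\vartheta\lesssim u^{-3/4}\frac{\omega^2e^{-ct_+}}{\sqrt{\bar\sigma(1+\sigma)}}\lesssim u^{-3/4}\left(\frac{d\nu_c}{ds}(s)+\frac{d\nu_c}{ds}(s')\right).$$
Integrating over $u\lesssim\delta$ and over $s$ gives $O(\delta^{1/4}\nu_c(\II))=O(\delta^{1/4}V)$. \qed

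\subsection{Proof of Lemma \ref{lem:far}}

The first bound follows from \eqref{eq:det}, \eqref{eq:size} and Lemma \ref{lem:tails}. For the second, let $A$ be the largest modulus of the four covariances between $(Q,\dot Q)(\zeta)$ and $(Q,\dot Q)(\zeta')$, namely
$$\sum_{k\le m}y_k^j(y_k')^l\sqrt{B_kB_k'}\,e^{ik(\theta'-\theta)},\qquad j,l\in\{0,1\}.$$
If $t+t'\ge0$, these sums are $O(e^{-c(|t|+|t'|)})$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:tails} at the larger of $t,t'$. If $t+t'<0$, the same bound holds for the complementary sums over $k>m$, and the complete sums are $O(e^{-d})$ by \eqref{eq:Kdecay}. Hence, for a suitable absolute constant $c_1>0$,
$$A\lesssim e^{-d}+\varepsilon,\qquad\text{where}\quad\varepsilon=\min\big(A,\ e^{-c_1(|t|+|t'|)}\big).$$
Since $\rho_0=\rho\rho'$, continuity gives
$$|\rho_\lambda-\rho\rho'|\lesssim_\delta\omega\omega'\big(e^{-d/2}+\varepsilon^{1/2}\big).$$
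The left side is also $O_\delta(\omega\omega'e^{-ct_+})$. Combining the two bounds gives the stated inequality, with $\mathcal E=\omega\omega'\varepsilon^{1/2}$.

It remains to integrate $\mathcal E$. If $\sigma,\sigma'\ge1$, then $\max_kB_k\lesssim1/\sigma$ and $\sum y_k^4B_k\le4$, and likewise at $s'$. Parseval's identity and the Cauchy--Schwarz inequality then give $\int A^2\,d\theta'\lesssim(\sigma\sigma')^{-1/2}$. As $A\le1$, in all cases we have
$$\int A^2\,d\theta'\lesssim\frac1{1+\min(\sigma,\sigma')}\le\frac{1+|t|+|t'|}{1+\sigma_0}.$$
Now $\varepsilon^{1/2}\le A^{1/4}e^{-c_1(|t|+|t'|)/4}$. H\"older's inequality, \eqref{eq:slow} and Lemma \ref{lem:scale} give
$$\iint\mathcal E\,d\zeta\,d\zeta'\lesssim m^2(1+\sigma_0)^{-1/8}=o(V).$$
This completes the proof. \qed

\section{Concluding remarks}

The mean and the variance are governed by different weights, $\mu\,ds$ and $\mu^2\,ds/\sigma$. When $m=n$, the first is concentrated where $|z|$ has order one. The second gives comparable mass to each dyadic annulus between $|z|=1$ and $|z|=\sqrt n$. So the logarithm in the variance comes from a region containing a vanishing proportion of the zeros. It is not surprising that it went unnoticed at degrees up to $30$.

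We have not evaluated \eqref{eq:gamma} in closed form. The proof gives only $\gamma\ge49/2^{15}$, from one component of the fourth chaos. The argument also uses the Gaussian law throughout. It would be interesting to know whether Theorem \ref{thm:main}(i)--(iii) persists for other coefficient distributions; a related conjecture for the mean in the i.i.d.\ model is stated in \cite{LT}.

\end{document}
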